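# Hall and Sylow theorems for association schemes without the valency hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasil'ev and Zieschang extended Hall's theorem to solvable π-valenced association schemes. Later extensions still assume that the scheme is residually thin and π-valenced. We prove that the maximal closed π-subsets are conjugate under a hypothesis that requires neither assumption. It holds for every solvable scheme and every π, and for every scheme when π is a single prime. In both cases we compute the valency of these subsets, and so decide exactly when Hall subsets exist. We also remove the valency hypothesis for residually thin hypergroups, extend Hall's solvability criterion to schemes, and prove a Hall theorem that allows non-thin π-factors.

## 1. Introduction

All groups, hypergroups and association schemes are finite. Throughout, $\pi$ is a set of primes and $|k|_\pi$ is the $\pi$-part of an integer $k$.

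Let $S$ be a scheme on $X$. We write $n_s$ for the valency of $s\in S$, and $n_T=\sum_{t\in T}n_t$ for $T\subseteq S$. The *order* of $S$ is $n_S=|X|$. The scheme is *$\pi$-valenced* if every $n_s$ is a $\pi$-number.

A closed subset $T$ is a *closed $\pi$-subset* if $n_T$ and all $n_t$ with $t\in T$ are $\pi$-numbers. It is a *Hall $\pi$-subset* if, in addition, its index $n_S/n_T$ is a $\pi'$-number. We call closed subsets $T,U$ *conjugate* if $s^*Ts=U$ and $sUs^*=T$ for some $s\in S$. This implies conjugacy in the sense of [7], which asks only for the first equation.

The elements of valency 1 form a group $\Theta(S)$. Thin schemes, those with $S=\Theta(S)$, are identified with groups. A *subnormal series* is a chain of closed subsets $1=T_0\subseteq\dots\subseteq T_r=S$, each normal in the next. Its *factors* are the schemes $T_i/\!/T_{i-1}$. The scheme is *residually thin* if it has such a series with thin factors. It is *solvable* if these can be taken of prime order, and *$\pi$-separable* if they can be taken to be $\pi$-groups or $\pi'$-groups.

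Hall's theorem consists of three statements.

- **(E)** A Hall $\pi$-subset exists.
- **(C)** Any two Hall $\pi$-subsets are conjugate.
- **(D)** Every closed $\pi$-subset lies in a Hall $\pi$-subset.

### Previous results

Hirasaka, Muzychuk and Zieschang [5] proved Sylow's theorems for $p$-valenced schemes; see [2] for table algebras. Vasil'ev and Zieschang [7] proved (E), (C) and (D) for solvable $\pi$-valenced schemes. They also noted that (E) fails for a solvable scheme of order 28 that is not $\pi$-valenced.

The strongest extension I know is due to Blau [1]. He showed that a residually thin $\pi$-valenced hypergroup has a strongly normal closed $\pi$-subset containing all subnormal ones. He deduced (E), (C) and (D) when the hypergroup is also $\pi$-separable. Zhang and Guo [8] gave a version for $\sigma$-solvable hypergroups under the corresponding valency hypothesis.

All of these results restrict the valencies of all elements. Those for general $\pi$ also assume residual thinness.

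### New results

A group is a *$D_\pi$-group* if its maximal $\pi$-subgroups are conjugate.

**Theorem A.** *Let $S$ be a scheme. Suppose that every closed $\pi$-subset $D$ of $S$ is residually thin, and that $\Theta(S/\!/D)$ is a $D_\pi$-group for every such $D$. Then all maximal closed $\pi$-subsets of $S$ are conjugate and have the same valency. In particular, (C) holds, and (E) implies (D).*

*The hypothesis is satisfied in each of the following cases.*

(a) *$\pi=\{p\}$ and $S$ is arbitrary.*

(b) *$S$ has a subnormal series in which each factor is either a $\pi$-group or a scheme, thin or not, whose order is a $\pi'$-number. This includes all solvable schemes and all $\pi$-separable schemes.*

To settle existence, put
$$S_\pi=\{s\in S: n_s\text{ is a }\pi\text{-number}\},\qquad v_\pi(S)=\sum_{s\in S_\pi}n_s .$$

**Theorem B.** *Suppose that $S$ is $\pi$-separable, or that $\pi=\{p\}$ and $S$ is arbitrary. Then the maximal closed $\pi$-subsets of $S$ have valency $|v_\pi(S)|_\pi$. Hence*
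$$\text{(E)}\iff\text{(D)}\iff |n_S|_\pi\text{ divides }v_\pi(S).$$
*Moreover, in any scheme, if $p^k$ divides $v_p(S)$, then the number of closed $p$-subsets of valency $p^k$ is congruent to $1$ modulo $p$.*

The theorem of [7], Blau's Hall theorem for schemes, and the Sylow theorems of [5] all fall under the case $v_\pi(S)=n_S$.

For residually thin hypergroups there is an exact reduction to a single group, with no assumption on valencies or factors. The terminology is recalled in Section 2.

**Theorem C.** *Let $H$ be a residually thin hypergroup.*

(a) *$H$ has a unique maximal strongly subnormal closed $\pi$-subset $R$.*

(b) *Put $G=\Theta(H/\!/R)$. Every maximal closed $\pi$-subset $T$ of $H$ contains $R$. The map $T\mapsto T/\!/R$ is a bijection from these subsets onto the maximal $\pi$-subgroups of $G$, and it induces a bijection of conjugacy classes. In particular, if $H$ is $\pi$-separable, then its maximal closed $\pi$-subsets are conjugate.*

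(c) *If $H$ is a scheme $S$, then the preimage of $G$ in $S$ is $S_\pi$. In particular, $S_\pi$ is closed.*

Blau's valency hypothesis forces $G=H/\!/R$, so Theorem C contains his Hall theorem for hypergroups.

Next we determine the schemes in which Hall's theorem holds for all $\pi$.

**Theorem D.** *For a scheme $S$ the following are equivalent.*

(a) *(E), (C) and (D) hold for every $\pi$.*

(b) *$S$ has a Hall $p'$-subset for every prime $p$.*

(c) *$S$ is solvable, and $|n_S|_{p'}$ divides $v_{p'}(S)$ for every prime $p$.*

Theorem A(b) allows non-thin $\pi'$-factors. If we keep the valency hypothesis, we can allow non-thin $\pi$-factors instead. For a nontrivial scheme $F$, let $\lambda(F)$ be its largest intersection number $c_{st}^w$ with $w\ne1$.

**Theorem E.** *Let $S$ be a $\pi$-valenced scheme with a subnormal series in which each factor is thin or has order a $\pi$-number. Assume one of the following.*

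(a) *$S$ has a Hall $\pi$-subset.*

(b) *$\lambda(F)<p$ for every non-thin factor $F$ and every prime $p\notin\pi$ dividing $n_S$.*

*Then $S$ has a strongly normal closed $\pi$-subset. If, moreover, the thin factors are $\pi$-separable, then (E), (C) and (D) hold.*

The main new tool is the subnormality result in Lemma 3.3. From [7] we take two ideas: factoring out a maximal subnormal $\pi$-subset, and examining $s^*s$ in the first non-thin term of a series. Section 9 gives examples that limit further weakening of the hypotheses.

## 2. Preliminaries

Besides the Sylow and Schur–Zassenhaus theorems, we use three results on groups; see [6, Chapters 9 and 13].

- In a $\pi$-separable group, the maximal $\pi$-subgroups are conjugate Hall subgroups (Hall, Čunihin).
- A group with a Hall $p'$-subgroup for every prime $p$ is solvable (Hall).
- The join of two subnormal subgroups is subnormal (Wielandt).

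A *hypergroup* $H$ has an associative set-valued product, an identity $1$, and a map $*$ such that $c\in ab$ implies $b\in a^*c$ and $a\in cb^*$. We identify singletons with their elements. A nonempty subset $T$ is *closed* if $T^*T\subseteq T$.

For closed $T\subseteq U$, we call $T$ *normal* in $U$ if $Tu=uT$ for all $u\in U$. We call it *strongly normal*, and write $T\lhd U$, if $u^*Tu\subseteq T$ for all $u\in U$. Strong normality implies normality. We call $T$ *strongly subnormal* in $U$, and write $T\lhd\lhd U$, if a chain of strongly normal inclusions leads from $T$ to $U$. Thus $H$ is residually thin exactly when $1\lhd\lhd H$.

The following facts are standard [4, 7, 10].

**(P1)** We have $(AB)^*=B^*A^*$, and $1\in a^*b$ if and only if $a=b$. For closed $T,U$, the double cosets $ThU$ partition $H$.

**(P2)** The *thin* elements, those with $h^*h=1$, form a group $\Theta(H)$. It acts on $H$ by left and right multiplication, and conjugation by a thin element is an automorphism. The stabilizer of $s$ in the right action is $s^*s\cap\Theta(H)$.

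**(P3)** For closed $D$, the quotient $H/\!/D$ has elements $h^D=DhD$, with $c^D\in a^Db^D$ if and only if $c\in DaDbD$. Its closed subsets are the $T/\!/D$ with $T\supseteq D$ closed, and $(H/\!/D)/\!/(T/\!/D)\cong H/\!/T$. Normality passes to quotients. For closed $D\subseteq T\subseteq U$,
$$T\lhd U\iff T/\!/D\lhd U/\!/D\iff U/\!/T\text{ is thin}.$$
In that case $\varphi:u\mapsto uT$ is a *homomorphism to a group*, meaning that $\varphi(c)=\varphi(a)\varphi(b)$ whenever $c\in ab$. Conversely, the kernel of any homomorphism to a group is strongly normal, and the quotient is isomorphic to the image.

**(P4)** If $T$ is normal in $U$ and $V\subseteq U$ is closed, then $VT$ is closed, $V\cap T$ is normal in $V$, and $VT/\!/T\cong V/\!/(V\cap T)$. In particular, $D\lhd\lhd H$ implies $D\cap V\lhd\lhd V$ for every closed $V$.

**(P5)** There is a smallest strongly normal closed subset $O^\vartheta(H)$. It is generated by the sets $hh^*$ with $h\in H$.

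**(P6)** [1, Theorem 1.1] If $H$ is residually thin, the product $n_H$ of the orders of the factors in a series with thin factors is independent of the series. Every closed subset $D$ is residually thin, and $n_D$ divides $n_H$. If $D\lhd\lhd H$, then $n_H=n_Dn_{H/\!/D}$.

In a residually thin hypergroup, a *closed $\pi$-subset* is a closed subset $D$ for which $n_D$ is a $\pi$-number. By Lemma 2.2 below, this agrees with the definition for schemes.

Now let $S$ be a scheme on $X$. Write $xs=\{y:(x,y)\in s\}$, and let $r(x,y)$ be the relation containing $(x,y)$. The intersection numbers are $c_{st}^w=|xs\cap zt^*|$ for $(x,z)\in w$. The product $st=\{w:c_{st}^w\neq0\}$ makes $S$ a hypergroup. We use the following facts from [9].

**(P7)** A closed subset $T$ partitions $X$ into *$T$-classes* $xT$ of size $n_T$. It induces a scheme on each class, and $S/\!/T$ is a scheme on the set of classes. The valency $n_{s^T}=n_{TsT}/n_T$ divides $n_Tn_s$. For closed $T,U$ we have $n_Tn_U=n_{TU}n_{T\cap U}$.

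**(P8)** The number $c_{st}^wn_w$ is divisible by $n_s$ and by $n_t$, and $\sum_w c_{st}^wn_w=n_sn_t$. Multiplication by thin elements preserves valencies. If $B\le\Theta(S)$ and $sB=s$, then $xs$ is a union of $B$-classes, so $|B|$ divides $n_s$.

**Lemma 2.1.** *Conjugacy of closed subsets of a hypergroup is an equivalence relation. If $D\subseteq T\cap U$ and $T/\!/D$ is conjugate to $U/\!/D$, then $T$ is conjugate to $U$. In a scheme, conjugate closed subsets have equal valency.*

*Proof.* The two inclusions $s^*Ts\subseteq U$ and $sUs^*\subseteq T$ already imply equality, since $U\subseteq s^*sUs^*s\subseteq s^*Ts$, and symmetrically. Such pairs of inclusions lift from quotients. They also compose: if $s$ works for $T,U$ and $t$ works for $U,V$, then any element of $st$ works for $T,V$.

The inclusions further give $Ts\subseteq ss^*Ts\subseteq sU$ and $sU\subseteq sUs^*s\subseteq Ts$. In a scheme, $s^*s\subseteq U$ shows that $xsU$ is a single $U$-class, so $n_{sU}=n_U$. Likewise $n_{Ts}=n_{s^*T}=n_T$. ∎

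**Lemma 2.2.** *Let $D$ be a residually thin closed subset of a scheme $S$, with $n_D$ a $\pi$-number. Then $n_s$ is a $\pi$-number if and only if $n_{s^D}$ is. Consequently:*

- *$D$ is a closed $\pi$-subset;*
- *a closed $T\supseteq D$ is a closed $\pi$-subset if and only if $T/\!/D$ is;*
- *$v_\pi(S)=n_D\,v_\pi(S/\!/D)$.*

*Proof.* If $D$ is thin, then $DsD$ is an orbit of the $\pi$-group $D\times D$, and all its elements have valency $n_s$. So $n_{s^D}=n_s|DsD|/|D|$ has the same $\pi'$-part as $n_s$. In general, factor out the terms of a series of $D$ one at a time. The consequences follow from (P7). ∎

**Lemma 2.3.** *Let $(T_i)$ be a subnormal series of a scheme, with factors $F_i$. Let $D\lhd V$ be closed subsets, and put $V_i=V\cap T_i$. Then $(V_i)$ is a subnormal series of $V$, and its image is a subnormal series of the group $V/\!/D$. In both series, the order of the $i$th factor divides that of $F_i$. If $F_i$ is thin, that factor is a section of the group $F_i$.*

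*Proof.* Normality and the last assertion follow from (P3) and (P4), and so hold in any hypergroup. By (P7), $n_{V_i}/n_{V_{i-1}}=n_{V_iT_{i-1}}/n_{T_{i-1}}$, which divides $n_{T_i}/n_{T_{i-1}}$. The image of $V_i$ in $V/\!/D$ has order $n_{V_i}/n_{V_i\cap D}$. Since $n_{V_{i-1}\cap D}$ divides $n_{V_i\cap D}$, the order of the $i$th factor of the image divides $n_{V_i}/n_{V_{i-1}}$. ∎

## 3. Subnormality of stabilizers

The first lemma adapts the usual proof that two subnormal subgroups have a subnormal join when one normalizes the other.

**Lemma 3.1.** *Let $Q$ be a residually thin hypergroup and $B\le\Theta(Q)$. Suppose that, whenever $E\lhd F$ are closed subsets of $Q$ with $B\subseteq F$, the image of $B$ in the group $F/\!/E$ is subnormal. Then $B\lhd\lhd Q$.*

*Proof.* Put $Q_0=Q$ and $Q_{k+1}=O^\vartheta(Q_k)$. Every $Q_k$ is residually thin, so $Q_m=1$ for some $m$. Each $Q_k$ is invariant under conjugation by $B$. Hence $Q_kB$ is closed and $Q_{k+1}\lhd Q_kB$.

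By hypothesis, $Q_{k+1}B/\!/Q_{k+1}$ is subnormal in the group $Q_kB/\!/Q_{k+1}$. So $Q_{k+1}B\lhd\lhd Q_kB$ by (P3). These chains connect $B=Q_mB$ to $Q=Q_0B$. ∎

**Lemma 3.2.** *If $A_1,A_2$ are thin strongly subnormal closed subsets of a residually thin hypergroup $Q$, then $\langle A_1,A_2\rangle\lhd\lhd Q$.*

*Proof.* Let $E\lhd F$ with $A_1,A_2\subseteq F$. By (P4), $A_i\lhd\lhd F$, so the image of $A_i$ in $F/\!/E$ is subnormal. Apply Wielandt's theorem and Lemma 3.1. ∎

In the next lemma, $H$ itself need not be residually thin.

**Lemma 3.3.** *Let $P,Q$ be residually thin closed subsets of a hypergroup $H$, and let $s\in H$ satisfy $sQ\subseteq Ps$. If $B=s^*s\cap Q$ consists of thin elements, then $B$ is a group and $B\lhd\lhd Q$.*

The condition $sQ\subseteq Ps$ is automatic when $P=H$.

*Proof.* By (P2), $B$ is the stabilizer of $s$ in $\Theta(Q)$, so it is a group. Let $E\lhd F$ be closed subsets of $Q$ with $B\subseteq F$, and put $\Gamma=F/\!/E$. By Lemma 3.1, it suffices to show that the image of $B$ is subnormal in $\Gamma$.

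Let $h\in H$ and $f\in F$. If $a,b\in hf$, then $b\in af^*f\subseteq aE$. So $hfE$ is a single coset of $E$. Thus, for each closed $T$, the group $\Gamma$ acts on the right on the $(T,E)$-double cosets by
$$(ThE)(fE)=ThfE .$$
Symmetrically, if $T\lhd T'$, then $T'/\!/T$ acts on these double cosets on the left. The two actions commute, by associativity.

Choose a series $1=P_0\lhd\dots\lhd P_r=P$. Let $\Gamma_j$ be the stabilizer of $P_jsE$ in $\Gamma$, so that $\Gamma_{j-1}\le\Gamma_j$.

We have $sfE=sE$ if and only if $s\in sfE$, that is, if and only if $fE$ meets $s^*s$. Since $s^*s\cap F=B$, the group $\Gamma_0$ is the image of $B$. Since $sF\subseteq Ps$, we have $\Gamma_r=\Gamma$.

Finally, $\Gamma_j$ permutes the $(P_{j-1},E)$-double cosets contained in $P_jsE$. The commuting action of $P_j/\!/P_{j-1}$ on these is transitive. So an element of $\Gamma_j$ that fixes one of them fixes them all. Hence $\Gamma_{j-1}$ is the kernel of this action of $\Gamma_j$, and is normal in $\Gamma_j$. Thus $\Gamma_0$ is subnormal in $\Gamma$. ∎

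## 4. Proof of Theorem A

The obstacle to induction is that residual thinness is not preserved when an arbitrary thin closed subset is factored out. The next lemma provides one for which it is preserved, in all closed $\pi$-subsets at once.

**Lemma 4.1.** *Suppose that all closed $\pi$-subsets of a scheme $S$ are residually thin. Let $T$ be a closed $\pi$-subset that is not thin. Then $T$ contains a $\pi$-group $B\neq1$ such that $B\lhd\lhd Q$ for every closed $\pi$-subset $Q\supseteq B$ of $S$.*

*Proof.* In a series $1=T_0\lhd\dots\lhd T_r=T$, let $T_i$ be the first non-thin term. Pick a non-thin $s\in T_i$. The sets $B=s^*s$ and $C=ss^*$ lie in the $\pi$-group $T_{i-1}$. By (P2), they are subgroups of it, and $sB=s=Cs$. Also $B\ne1$.

For $x\in X$, the set $xs$ is a single $B$-class, and it depends only on $xC$. The map $xC\mapsto xs$ is a bijection from $C$-classes to $B$-classes, with inverse $yB\mapsto ys^*$.

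Let $h\in S$ and $a,b\in s^*hs$. Then $h\in sas^*$, so $b\in BaB$. Thus $s^*hs=BaB$, and our bijection sends every pair in the relation $h^C$ to a pair in $a^B$. The same argument applies to the inverse map. We therefore have an isomorphism of schemes
$$S/\!/C\cong S/\!/B .$$

Let $Q\supseteq B$ be a closed $\pi$-subset. Under this isomorphism, $Q/\!/B$ corresponds to $P/\!/C$, where $P=sQs^*$. By Lemma 2.2, applied to $B$ and then to $C$, the set $P$ is a closed $\pi$-subset. So $P$ and $Q$ are both residually thin. Moreover $Ps=sQB=sQ$. Lemma 3.3 now gives $B\lhd\lhd Q$. ∎

**Conjugacy.** Assume the hypothesis of Theorem A, and use induction on $n_S$. Taking $D=1$ shows that $\Theta(S)$ is a $D_\pi$-group. Fix a maximal $\pi$-subgroup $A$ of $\Theta(S)$ and a maximal closed $\pi$-subset $M\supseteq A$ of $S$. By Lemma 2.1, it suffices to show that every maximal closed $\pi$-subset $T$ is conjugate to $M$.

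If $T$ is thin, then $T\subseteq g^{-1}Ag\subseteq g^{-1}Mg$ for some $g\in\Theta(S)$. By maximality, $T=g^{-1}Mg$.

Otherwise take $B\subseteq T$ as in Lemma 4.1, and choose $g\in\Theta(S)$ with $B\subseteq g^{-1}Ag$. By Lemma 2.2, the closed $\pi$-subsets of $S/\!/B$ are the $D/\!/B$, where $D\supseteq B$ is a closed $\pi$-subset of $S$. Each is residually thin, because $B\lhd\lhd D$. Also $(S/\!/B)/\!/(D/\!/B)\cong S/\!/D$. So $S/\!/B$ satisfies the hypothesis of the theorem.

Both $T/\!/B$ and $(g^{-1}Mg)/\!/B$ are maximal closed $\pi$-subsets of $S/\!/B$. They are conjugate by induction. By Lemma 2.1, $T$ is conjugate to $M$.

**Case (a).** Let $D\ne1$ be a closed $p$-subset. As in [5], summing valencies gives $|\Theta(D)|\equiv n_D\equiv0\pmod p$. So $\Theta(D)$ is a nontrivial $p$-group. By Lemma 2.2 and induction on $n_D$, the quotient $D/\!/\Theta(D)$ is residually thin. Hence so is $D$. Every group is a $D_p$-group by Sylow's theorem.

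**Case (b).** Intersect the given series with a closed $\pi$-subset $D$. By Lemma 2.3, the factors coming from factors of $\pi'$-order are trivial, and the others are thin. So $D$ is residually thin. Write $\Theta(S/\!/D)=V/\!/D$, so that $D\lhd V$. By Lemma 2.3 again, this group is $\pi$-separable, and hence is a $D_\pi$-group. ∎

## 5. Proof of Theorem C

In this section, call a strongly subnormal closed $\pi$-subset *admissible*. Let $A$ be admissible in $H$, and let $D\supseteq A$ be closed. By (P3), (P4) and (P6), $H/\!/A$ is residually thin, and $D$ is admissible in $H$ if and only if $D/\!/A$ is admissible in $H/\!/A$.

**(a)** Use induction on $n_H$. Let $R_1,R_2$ be maximal admissible subsets. We may assume that both are nontrivial. Let $A_i$ be the first nontrivial term in a series of $R_i$ with thin factors. Then $A_i$ is thin and admissible.

By (P4), each $A_i$ is a subnormal $\pi$-subgroup of $\Theta(H)$, and so lies in the largest normal $\pi$-subgroup $O_\pi(\Theta(H))$. Hence $\langle A_1,A_2\rangle$ is a $\pi$-group. It is admissible by Lemma 3.2, so it lies in a maximal admissible subset $R_3$. Induction in $H/\!/A_i$ gives $R_i=R_3$ for $i=1,2$.

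**(b)** Let
$$W=\{h\in H:h^*Rh\subseteq R\}$$
be the preimage of $G$. We claim that every closed $\pi$-subset $V$ lies in $W$.

Choose $D\subseteq V$ maximal subject to being admissible in $H$. Suppose that $V/\!/D$ is not thin. The first non-thin term in a series of $V/\!/D$ then contains an element $s$ such that $s^*s$ is thin and nontrivial. Lemma 3.3, with $P=Q=H/\!/D$, shows that $s^*s$ is admissible in $H/\!/D$. This contradicts the choice of $D$.

So $V/\!/D$ is thin. By (a), $D\subseteq R$, and $R/\!/D$ is the unique maximal admissible subset of $H/\!/D$. It is therefore invariant under conjugation by $V/\!/D$. Thus $v^*Rv\subseteq R$ for all $v\in V$, which proves the claim.

By (P4) and (P6), the image of $V$ in $G=W/\!/R$ is a $\pi$-group. Conversely, the preimage of a $\pi$-subgroup of $G$ is a closed $\pi$-subset. This gives the stated bijection.

Conjugacy in $G$ lifts to $H$ by Lemma 2.1. Conversely, suppose that $s^*Ts=U$ for maximal closed $\pi$-subsets $T,U$. Then $(s^R)^*s^R$ lies in the $\pi$-group $U/\!/R$. By Lemma 3.3 it is admissible in $H/\!/R$, and hence trivial. So $s^R\in G$, and this element conjugates $T/\!/R$ to $U/\!/R$.

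If $H$ is $\pi$-separable, then so is $G$, by the last assertion of Lemma 2.3. Its maximal $\pi$-subgroups are then conjugate.

**(c)** By Lemma 2.2, we may factor out $R$ and assume $R=1$. We must show that every element of $S_\pi$ is thin.

Suppose not, and fix a series $1=T_0\lhd\dots\lhd T_r=S$. Choose $i$ minimal such that, for some $s\in S_\pi$,
$$B=s^*s\cap T_i\neq1 .$$
Let $t\in B$. Since $T_{i-1}\lhd T_i$, we have $t^*t\subseteq T_{i-1}$.

Count the triples $(x,y,z)$ with $(x,y)\in s$, $(x,z)\in s$ and $(y,z)\in t$. Given $(x,y)\in s$, there is at least one such $z$, because $t\in s^*s$. Any two choices $z,z'$ satisfy
$$r(z,z')\in s^*s\cap t^*t\subseteq s^*s\cap T_{i-1}=1,$$
so $z$ is unique. The number of triples is therefore $|X|n_s$. Counting from $(y,z)$ instead gives $|X|n_tc_{s^*s}^t$.

Hence $n_t$ divides $n_s$, and $t\in S_\pi$. Since $t^*t\subseteq T_{i-1}$, the minimality of $i$ forces $t^*t=1$.

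Thus $B$ consists of thin elements. Lemma 3.3, with $P=S$ and $Q=T_i$, gives $B\lhd\lhd T_i\lhd\lhd S$. By (P8), $|B|$ divides $n_s$. So $B$ is a nontrivial admissible subset, contrary to $R=1$. ∎

## 6. Proof of Theorem B

Suppose first that $S$ is $\pi$-separable. By Theorem C(c), $v_\pi(S)=n_R|G|$. The group $G$ is $\pi$-separable, so its maximal $\pi$-subgroups have order $|G|_\pi$. By Theorem C(b), every maximal closed $\pi$-subset has valency $n_R|G|_\pi=|v_\pi(S)|_\pi$.

Now let $S$ be arbitrary, and let $T$ be a maximal closed $p$-subset. By Theorem A(a), $T$ is residually thin, so Lemma 2.2 applies to it. By maximality, $\Theta(S/\!/T)$ has no subgroup of order $p$. Therefore
$$v_p(S)/n_T=v_p(S/\!/T)\equiv|\Theta(S/\!/T)|\not\equiv0\pmod p .$$
Thus $n_T=|v_p(S)|_p$. In both cases the stated equivalences follow, because the valency of a closed subset divides $n_S$.

For the congruence we use a Frobenius-style double count and induction on $k$. The case $k=0$ is trivial, so let $k\ge1$. Recall that in a group of order divisible by $p$, the number of subgroups of order $p$ is $1$ modulo $p$.

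Count the pairs $A\subseteq T$, where $A\le\Theta(S)$ has order $p$ and $T$ is a closed $p$-subset of valency $p^k$. Each $\Theta(T)$ is a nontrivial $p$-group, so the number of pairs is congruent to the number of subsets $T$.

For fixed $A$, the subsets $T\supseteq A$ correspond to the closed $p$-subsets of $S/\!/A$ of valency $p^{k-1}$. Since $v_p(S/\!/A)=v_p(S)/p$, their number is $1$ modulo $p$ by induction. Finally, $|\Theta(S)|\equiv v_p(S)\equiv0\pmod p$, so the number of choices of $A$ is also $1$ modulo $p$. ∎

## 7. Proof of Theorem D

If closed subsets $T,U$ have coprime indices $k,l$, then the index of $T\cap U$ is divisible by $kl$. By (P7) it is at most $kl$. So it equals $kl$, and $TU=S$.

Assume (b), and choose a Hall $q'$-subset $U_q$ for each prime $q$. Then $\bigcap_{q\notin\pi}U_q$ is a Hall $\pi$-subset, for every $\pi$. In view of Theorems A and B, all the equivalences follow once we show that (b) implies solvability.

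Use induction on $n_S$. Let $p$ divide $n_S$, let $P$ be a Hall $p$-subset, and put $Q=U_p$. Then $P$ is residually thin with $p$-group factors, so it is solvable. The subsets $Q\cap U_q$ show that $Q$ satisfies (b), so $Q$ is solvable by induction. Also $P\cap Q=1$ and $S=PQ=QP$.

Since $P\cap Q=1$, any two points $x,z$ determine at most one $y$ with $r(x,y)\in P$ and $r(y,z)\in Q$. So each $w\in S$ lies in $ab$ for a unique pair $(a,b)\in P\times Q$, and $c_{ab}^w=1$. As $n_a$ and $n_b$ are coprime, (P8) shows that $n_an_b$ divides $n_w$. The sum formula in (P8) then gives $ab=\{w\}$. The same holds with $P$ and $Q$ interchanged.

For $a\in P$ and $b\in Q$, write
$$ba=a_1b_1,\qquad b_1a^*=a_2b_2\qquad(a_i\in P,\ b_i\in Q).$$
Then $b\in baa^*=a_1a_2b_2$. Uniqueness of factorization gives $b_2=b$ and $1\in a_1a_2$. Therefore
$$b(aa^*)=(a_1a_1^*)b .$$

Put $P'=O^\vartheta(P)$ and $Q'=O^\vartheta(Q)$. By (P5), $bP'\subseteq P'b$ for all $b\in Q$, and applying $*$ gives equality. Since $P'$ is also normal in $P$, it is normal in $S$. By symmetry, so is $Q'$.

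Thus $K=P'Q'$ is a normal closed subset of $S$. For $s=ab$ we have
$$ss^*=abb^*a^*\subseteq aQ'a^*=aa^*Q'\subseteq K .$$
Hence $sKs^*=ss^*K=K$, so $K\lhd S$.

The subset $K$ is solvable, because $P'$ and $K/\!/P'\cong Q'$ are solvable. For every prime $q$, the image of $U_q$ is a Hall $q'$-subgroup of the group $S/\!/K$. This group is therefore solvable by Hall's criterion. Hence $S$ is solvable. ∎

## 8. Proof of Theorem E

**Lemma 8.1.** *Let $S$ be $\pi$-valenced, and let $N$ be a thin normal closed subset with $O_\pi(N)=1$. Then $N$ acts freely on $S$ on both sides. If $N\lhd S$, then $S$ is thin.*

*Proof.* The left and right actions of $N$ on $sN=Ns$ are transitive and commute. So the right stabilizer $s^*s\cap N$ is normal in $N$. Its order divides $n_s$ by (P8), so it is trivial. Applying $*$ gives freeness on the left. If $N\lhd S$, then $s^*s\subseteq N$, and so $s^*s=1$. ∎

We prove the first assertion of Theorem E by induction on the length of the series, the case $S=1$ being trivial.

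**Reduction.** Let $N$ be the penultimate term. It inherits the hypotheses. In case (a) this is because, for a Hall $\pi$-subset $U$ of $S$, the subset $U\cap N$ has index $n_{UN}/n_U$ in $N$.

By induction, $N$ has a strongly normal closed $\pi$-subset. Choose a maximal one, $R$, so that $O_\pi(N/\!/R)=1$. In case (a) we have $R\subseteq U$, since $(U\cap N)R$ is a closed $\pi$-subset of $N$.

By (P7), $S/\!/R$ is $\pi$-valenced. A strongly normal closed $\pi$-subset of it lifts to one of $S$. We may therefore factor out $R$, and assume that $N$ is thin with $O_\pi(N)=1$.

If $F=S/\!/N$ is thin, Lemma 8.1 finishes the proof. So assume that $F$ is not thin. Its order is then a $\pi$-number.

By Lemma 8.1, each $s\in S$ defines an automorphism $\alpha_s$ of $N$ by $sa=\alpha_s(a)s$. Fix $s,t\in S$. For $a\in N$, the adjacency matrices satisfy
$$\sigma_s\sigma_t\sigma_a=\sigma_{\alpha_s\alpha_t(a)}\sigma_s\sigma_t .$$
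Hence $N$ acts on the set $st$ by
$$w\cdot a=\alpha_s\alpha_t(a)^{-1}\,w\,a=\alpha_s\alpha_t(a)^{-1}\alpha_w(a)\,w. \tag{1}$$

**Case (a).** Let $s,t\in U$ and $w\in st$. By (1), all the elements $\alpha_s\alpha_t(a)^{-1}\alpha_w(a)$ lie in the $\pi$-group $U\cap N$. They generate the normal subgroup $[N,\beta]$ of $N$, where $\beta=\alpha_w(\alpha_s\alpha_t)^{-1}$. Since $O_\pi(N)=1$, we get $\alpha_w=\alpha_s\alpha_t$.

So $\alpha$ is a homomorphism on $U$, and its kernel $K$ is strongly normal in $U$. The elements of $K$ commute with those of $N$. Also $S=NU$, because $N$ and $U$ have coprime indices. Therefore $K\lhd S$, as required.

**Case (b).** Let $L$ be the characteristic subgroup of $N$ generated by its $p$-subgroups for all $p\notin\pi$. We first show that $s\mapsto\alpha_s|_L$ is a homomorphism on $S$.

Let $w\in st$. Its orbit under (1) lies in $st\cap wN$. If $w\in N$, this set is $\{w\}$, because each of its elements $w'$ satisfies $t=s^*w'$ and $N$ acts freely.

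Suppose $w\notin N$, and fix $(x,z)\in w$. Each $w'\in st\cap wN$ equals $r(x,z')$ for some $z'\in zN$, and there is a point $y\in xs$ with $z'\in yt$. Since $s^*s\cap N=t^*t\cap N=1$, the class $yN$ determines $y$, then $z'$, and then $w'$. Consequently
$$|st\cap wN|\le c_{s^Nt^N}^{w^N}\le\lambda(F).$$

By hypothesis (b), every $p$-subgroup of $N$ with $p\notin\pi$ therefore fixes $w$. By (1), $\alpha_w=\alpha_s\alpha_t$ on $L$, as claimed.

Let $C\lhd S$ be the kernel of this homomorphism, and put $Z=C\cap N=C_N(L)$. The centre $Z(L)$ is a $\pi'$-group, because $O_\pi(N)=1$. It is central in $Z$, and $Z/Z(L)$ embeds in the $\pi$-group $N/L$. By the Schur–Zassenhaus theorem, $Z=Z(L)\times O_\pi(Z)=Z(L)$.

So $Z$ is an abelian $\pi'$-group whose elements commute with all elements of $C$. Moreover,
$$k=n_C/|Z|=n_{CN}/n_N$$
is a $\pi$-number.

We now split $C$ over $Z$. This is a statement of Schur–Zassenhaus type (compare [3]), which we prove directly by adapting the group-theoretic transfer.

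As $Z$ acts freely, we can choose $f:C\to Z$ with $f(ua)=f(u)a$ for all $u\in C$ and $a\in Z$. Let $Y$ be a $C$-class, and let $y_1,\dots,y_k$ represent the $Z$-classes in $Y$. For $x,x'\in Y$, define
$$\tau(x,x')=\prod_{j=1}^k f(r(x,y_j))\,f(r(x',y_j))^{-1}.$$

The $j$th factor depends only on the orbit of the pair $(r(x,y_j),r(x',y_j))$ under simultaneous right multiplication by $Z$. The orbit of a pair $(u,v)$ occurs for exactly $|xu\cap x'v|$ indices $j$, and this is an intersection number. So $\tau(x,x')$ depends only on $r(x,x')$.

Since $\tau(x,x')\tau(x',x'')=\tau(x,x'')$, we obtain a homomorphism $\tau:C\to Z$. If $r(x,x')=a\in Z$, then $r(x,y_j)=a\,r(x',y_j)=r(x',y_j)\,a$, and so $\tau(a)=a^k$. Thus $\tau$ is surjective. Its kernel $K$ has valency $k$, and $C/\!/K\cong Z$.

Now $S/\!/K$ is $\pi$-valenced by (P7), and it has the strongly normal $\pi'$-group $C/\!/K$. By Lemma 8.1 it is thin. So $K\lhd S$, which completes the induction.

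**The last assertion.** Let $K\lhd S$ be a closed $\pi$-subset, and suppose that the thin factors are $\pi$-separable. By Lemma 2.3, the group $S/\!/K$ is $\pi$-separable. If $V$ is a closed $\pi$-subset, then so is $VK$, by (P7). Hence the maximal closed $\pi$-subsets of $S$ are the preimages of the Hall $\pi$-subgroups of $S/\!/K$. With Lemma 2.1, this gives (E), (C) and (D). ∎

## 9. Limits of the hypotheses

In the scheme of a group acting on the cosets of a subgroup, the closed subsets correspond to the overgroups of that subgroup.

1. **Theorem A needs the closed $\pi$-subsets to be residually thin.** Let $\mathrm{GL}_3(2)$ act on the 21 flags of the Fano plane, and take $\pi=\{2,3\}$. The scheme is $\pi$-valenced, and all the groups $\Theta(S/\!/D)$ are trivial. The point and line stabilizers give two Hall $\pi$-subsets that are not conjugate.

2. **The formula in Theorem B does not extend to all of case (b) of Theorem A.** The distance scheme of the Heawood graph has valencies $1,3,6,4$. It has a subnormal series whose factors are a scheme of order 7 and a group of order 2. For $\pi=\{2,3\}$ we have $v_\pi(S)=14$, but there is no closed subset of valency 2.

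3. **The strict inequality in Theorem E(b) is needed.** Let $A_5$ act on the 15 cosets of a Klein four-group, and take $\pi=\{2,5\}$. All valencies are 1 or 4. The group $\Theta(S)$ has order 3 and is normal in $S$. The quotient $F$ is the rank-two scheme on five points, so $\lambda(F)=3=p$. There is no Hall $\pi$-subset, since $A_5$ has no subgroup of order 20.
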